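\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fre}{Fr\'echet\xspace}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\ot}{\tilde{\mathcal{O}}}
\newcommand{\os}{\mathcal{O}^*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title{Polyline Simplification under the Local \fre Distance\\ Takes Strongly Subquadratic Time in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
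To simplify a polyline with $n$ vertices is to select as few of its vertices as possible while staying within a prescribed distance of it. Under the \emph{local} \fre distance, each segment of the output is compared with the part of the input that it replaces. In the Euclidean plane, the fastest known exact algorithm is due to Storandt and Zink and takes $\oh(n^2\log n)$ time. Like its predecessors, it lists all valid shortcuts, of which there may be quadratically many.

We give an exact algorithm with expected running time $\oh(n^{3/2+\eps})$ for every $\eps>0$. It also works in the L$_p$ norm for every rational $p\ge1$ and for $p=\infty$. We complement it with a reduction from Negative Triangle: an $\oh(n^{3/2-\gamma})$-time algorithm for the Euclidean case would find a negative triangle in an $N$-node graph in $\oh(N^{3-2\gamma})$ time.
\end{abstract}

\section{Introduction}

Replacing a polyline by a similar one with fewer vertices is a basic operation in cartography, computer graphics, and the analysis of trajectories. In the classical formulation, we are given $n$ vertices and a threshold $\delta$, and the output must be a subsequence of the input. Its segments are called \emph{shortcuts}. A \emph{local} distance measure declares a shortcut \emph{valid} if it is within distance $\delta$ of the subpolyline between its endpoints. The usual choices are the Hausdorff distance and the \fre distance, of which only the latter respects the order in which a curve visits its points.

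Imai and Iri~\cite{II} observed that an optimal simplification is a shortest path in the graph of valid shortcuts. For the Hausdorff distance in the plane, Melkman and O'Rourke~\cite{MO} built this graph in $\oh(n^2\log n)$ time, and Chan and Chin~\cite{CC} in $\oh(n^2)$ time. For the \fre distance, Godau~\cite{God} gave a cubic algorithm, and Buchin et al.~\cite{BHO} achieved $\oh(n^{5/2+\eps})$. Storandt and Zink~\cite{SZ} combined the wavefront of Melkman and O'Rourke with the ordered stabbing of Guibas, Hershberger, Mitchell, and Snoeyink~\cite{GHMS} and obtained $\oh(n^2\log n)$ time and linear space.

The shortcut graph can have $\Theta(n^2)$ edges, so this approach can gain at most one more logarithmic factor. Storandt and Zink asked whether their bound is tight, and noted that no conditional lower bound was known in the plane. We show that the bound can be improved by a polynomial factor, and we give such a lower bound.

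\subsection{Related Work}

Agarwal and Varadarajan~\cite{AV} were able to avoid the explicit shortcut graph by covering it with complete bipartite graphs. Their $\oh(n^{4/3+\eps})$-time algorithm applies to Hausdorff-type errors in the L$_1$ and the uniform metric. It covers neither the Euclidean norm nor the \fre distance. Agarwal et al.~\cite{AHMW} compute in $\oh(n\log n)$ time a local \fre simplification that is no larger than the optimum for $\delta/2$. The \emph{global} \fre distance, which compares the two polylines as a whole, admits a cubic algorithm~\cite{BC}.

The earlier conditional lower bounds need a dimension that grows with $n$. They are quadratic for the Euclidean norm~\cite{BBKMS} and cubic for L$_p$ with $p\in[1,\infty)\setminus\{2\}$~\cite{BC}. Table~\ref{tab} summarizes the planar case.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Norm & Previous bound~\cite{SZ} & New bound & Conditional lower bound\\ \hline
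L$_2$ & $\oh(n^2\log n)$ & $\oh(n^{3/2+\eps})$ [Thm.~\ref{thm:main}] & $n^{\theta/2-o(1)}$ [Thm.~\ref{thm:lower}]\\
L$_p$, $1<p<\infty$ & $\oh(n^2\log n)$ & $\oh(n^{3/2+\eps})$ [Cor.~\ref{cor:lp}] & \\
L$_1$, L$_\infty$ & $\oh(n^2)$ & $\oh(n^{3/2+\eps})$ [Cor.~\ref{cor:lp}] &
\end{tabular}
\caption{Optimal simplification under the local \fre distance in 2D. The new bounds hold in expectation and for rational $p$. The exponent of Negative Triangle is denoted by $\theta$.}
\label{tab}
\end{table}

\subsection{Contribution}

Our main result is, to our knowledge, the first strongly subquadratic exact algorithm for this problem.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, an optimal simplification of a planar $n$-vertex polyline under the local \fre distance in the Euclidean norm can be computed in $\oh(n^{3/2+\eps})$ expected time.
\end{theorem}

The output is always correct, and nothing is assumed about the polyline. Unlike the algorithm of~\cite{SZ}, ours is randomized and uses superlinear space.

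We split the polyline in the middle and consider the shortcuts across the split. The constraints within either half are captured by the wedges of~\cite{MO,GHMS,SZ}. We process them by the long/short scheme for intersecting segments~\cite{Cha}, in the spirit of~\cite{AV}; see Section~\ref{sec:alg}. The difficulty lies in the constraints between the two halves, which involve two wavefronts of up to linear size. In Section~\ref{sec:box}, we replace the wavefronts by two nested families of convex regions of linear total size. A shortcut is then valid if and only if it passes on the correct side of a single \emph{corner}, where two of these regions cross. This becomes an above/below test for curves in $\R^3$. We handle it by polynomial partitioning, adapting the levels that Aronov and Sharir~\cite{AS} used to eliminate depth cycles; see also~\cite{ES}.

Our second result explains the exponent. In \emph{Negative Triangle}, we are given three $N\times N$ integer matrices $w_1,w_2,w_3$. The question is whether $w_1(a,b)+w_2(b,c)+w_3(a,c)<0$ for some $a,b,c$.

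\begin{theorem}\label{thm:lower}
Given a Negative Triangle instance with entries in $[-M,M]$, one can construct in $N^2\log^{\oh(1)}(NM)$ time a planar polyline with $\oh(N^2)$ vertices and numbers $\delta$ and $k$ with the following property. There is a negative triangle if and only if the polyline has a simplification with at most $k$ shortcuts under the local \fre distance in the Euclidean norm. All coordinates and $\delta$ are integers bounded by a polynomial in $NM$.
\end{theorem}

Let $\theta\le3$ be the exponent of Negative Triangle with polynomially bounded entries. Our two theorems place the exponent of planar simplification between $\theta/2$ and $3/2$. For instance, an analogue of the $\oh(n^{4/3+\eps})$ bound of~\cite{AV} would imply $\theta\le8/3$.

We do not prove that $3/2$ is optimal. Negative Triangle is subcubic-equivalent to all-pairs shortest paths~\cite{VW}, and the long-standing hypothesis $\theta=3$ was recently refuted: Alman and Vassilevska Williams~\cite{AlV} showed $\theta\le2.9995$, and this has been improved since~\cite{SY}. However, unweighted triangle detection is a special case of Negative Triangle. Hence the exponent $3/2$ is optimal among combinatorial algorithms, in the usual informal sense, unless the combinatorial Boolean matrix multiplication conjecture~\cite{VW} fails; see~\cite{CLW} for the status of that conjecture.

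Two technical lemmas, marked with $\star$, are proved in the appendix.

\section{Preliminaries}

We fix the terminology, state the three tools that we take from the literature, and prove some elementary facts.

\subsection{Basic Definitions}\label{sec:basic}

Let $\langle p_1,\dots,p_n\rangle$ be a polyline in the plane and let $\delta>0$. The \emph{\fre distance} of two curves is the infimum, over all continuous monotone traversals of both, of the largest distance between simultaneous positions.

\begin{definition}[Polyline Simplification]
For $i<j$, the shortcut $\langle p_i,p_j\rangle$ is \emph{valid} if its \fre distance to $\langle p_i,p_{i+1},\dots,p_j\rangle$ is at most $\delta$. A \emph{simplification} is a subsequence from $p_1$ to $p_n$ whose consecutive vertices form valid shortcuts. It is \emph{optimal} if it has minimum size.
\end{definition}

Let $D_a$ be the closed disk of radius $\delta$ around $p_a$. We call its boundary a \emph{circle}. A directed line, ray, or segment \emph{stabs} a sequence of disks \emph{in order} if it contains one point of each disk and these points appear in the given order, with ties allowed. Its first and last point in a disk are the \emph{entry} and the \emph{exit}. It stabs the sequence in order if and only if it meets every disk and no disk is entered after a later disk has been left. The shortcut $\langle p_i,p_j\rangle$ is valid if and only if it stabs $D_i,\dots,D_j$ in order~\cite{GHMS,SZ}.

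We work in the real RAM, with constant-time operations on semi-algebraic sets of constant complexity. The notation $\ot$ hides polylogarithmic factors in $n$, and $\os$ hides a factor $n^\eps$ for an arbitrarily small fixed $\eps>0$.

The set of valid shortcuts does not change if we increase $\delta$ by an infinitesimal $\eta$ and then move the vertices by much less than $\eta$. By symbolic perturbation~\cite{Yap}, we may therefore assume \emph{general position}:
\begin{itemize}
\item No three vertices are collinear, and no vertex lies on a circle.
\item No two circles are tangent, and no three circles share a point.
\item No line through two vertices is tangent to a circle, contains an intersection point of two circles, or has a direction that is an odd multiple of $\pi/8$.
\end{itemize}

\subsection{Geometric Tools}

\paragraph{Hierarchical cuttings~\cite{Cha}.}
There is a constant $\rho>1$ with the following property. For $n$ lines and $r\le n$, one can compute in $\oh(nr)$ time subdivisions $\Xi_0=\{\R^2\},\Xi_1,\dots,\Xi_k$ into possibly unbounded triangles, where $\rho^{k}=\Theta(r)$. The subdivision $\Xi_\ell$ has $\oh(\rho^{2\ell})$ triangles and splits each triangle of $\Xi_{\ell-1}$ into $\oh(1)$ parts. The interior of each of its triangles is met by at most $n/\rho^\ell$ lines, which are listed.

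\paragraph{Polynomial partitioning~\cite{Guth,AAEZ}.}
Given $k$ semi-algebraic sets in $\R^3$ of dimension at most one and constant complexity, and a constant $d$, one can compute in $\oh(k)$ expected time a nonzero polynomial $f$ of degree at most $d$ with the following property. Each of the $\oh(d^3)$ connected components of $\{f\ne0\}$, called \emph{cells}, meets $\oh(k/d^2)$ of the sets. The cells and the sets meeting them are computed as well. Any curve of constant complexity meets $\oh(d)$ cells. The constants in these three counts do not depend on $d$.

\paragraph{Kinetic tournaments~\cite{BGH,AKS}.}
Consider $g$ functions on an ordered set of positions, with ties broken by index. Suppose that any two functions swap their order at most twice, and that their next swap can be found in $\ot(1)$ time. Then one can sweep the positions and maintain the largest (or smallest) function under deletions in $\ot(g)$ total time. The sweep has $\ot(g)$ \emph{events}, each at a swap. Between events and deletions, the winner does not change.

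\subsection{Definitions and Notation}

For a unit vector $\nu$, let $H_a(\nu)$ be the supporting halfplane of $D_a$ with outer normal $\nu$. For a closed arc $N$ of unit vectors, let $D_a(N)=\bigcap_{\nu\in N}H_a(\nu)$. This set is bounded by an arc of the circle and two tangents. If $N$ consists of all unit vectors, it is $D_a$ itself. A \emph{feature} of a convex region is a vertex or a relatively open edge, straight or curved.

\begin{lemma}[$\star$]\label{lem:nested}
Let $N_1\supseteq\dots\supseteq N_C$ be arcs, and let $K_k=\bigcap_{j\le k}D_{a_j}(N_j)$. There are $\oh(C)$ features, each with an interval of indices called its \emph{lifetime}, such that the features alive at $k$ partition $\partial K_k$. Any two regions in the lifetime of a feature coincide near each point of that feature. The features and search trees for all $\partial K_k$ can be computed in $\ot(C)$ time.
\end{lemma}

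With these trees, standard nested binary searches answer the following queries in $\ot(1)$ time: intersect a region with a line, and find an interior point or an extreme point of the intersection of two regions.

The next observation is closely related to the fact that a wavefront lies in the most recent disk~\cite{SZ}.

\begin{lemma}\label{lem:entry}
Suppose that a line, ray, or segment stabs $D_i,\dots,D_m$ in order, and let $I_a=D_a\cap\dots\cap D_m$. If $D_a$ is entered last, then its entry lies in $I_a$. Given search trees for the regions $I_a$, the last entry and its disk can be found in $\ot(1)$ time. The symmetric statement holds for the first exit.
\end{lemma}

\begin{proof}
Let $z$ be the entry of $D_a$. Every later disk is entered no later than $z$ and left no earlier than $z$, so $z\in I_a$. Find by binary search the smallest $a'\ge i$ such that $I_{a'}$ is met. Then $a'\le a$, so $z$ is the entry of $I_{a'}$.
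\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $R$ and $B$ be sets, with $B$ linearly ordered, and let each element of $R$ be paired with $\oh(1)$ intervals of $B$. In $\ot(|R|+|B|)$ time, these pairs can be partitioned into products $R_k\times B_k$ such that each element lies in $\oh(\log n)$ products. In particular, $\sum_k\sqrt{|R_k||B_k|}=\oh(\log n)\sqrt{|R||B|}$.
\end{lemma}

\begin{proof}
Decompose the intervals into the canonical subsets of a balanced tree on $B$. The last claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Local-\fre Simplification Algorithm in Subquadratic Time}\label{sec:alg}

In this section, we reduce simplification to subproblems that we call boxes. They are solved in Section~\ref{sec:box}.

\subsection{Outline}\label{sec:outline}

Let $\dist(j)$ be the smallest number of valid shortcuts on a path from $p_1$ to $p_j$. We compute these values by divide and conquer. We first recurse on the first half of the polyline, then relax all valid shortcuts from the first half to the second, and then recurse on the second half.

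For the middle step, let $p_1,\dots,p_n$ be the current part and $m=\lfloor n/2\rfloor$. The vertices and disks with index at most $m$ are \emph{red}, and the others are \emph{blue}. Each red vertex has a weight, namely its value $\dist$. The \emph{red--blue problem} is to find, for each blue $p_j$, a red $p_i$ of minimum weight such that $\langle p_i,p_j\rangle$ is valid.

We treat eight classes of directions separately. After a rotation, the shortcuts under consideration have directions in $[-\pi/8,\pi/8]$. We identify directions with their angles.

A red--blue pair $(i,j)$ is \emph{admissible} if its segment stabs $D_i,\dots,D_m$ in order and also stabs $D_{m+1},\dots,D_j$ in order. The pair is valid if and only if it is admissible and
\begin{equation}\label{eq:cross}
\text{the last entry among $D_i,\dots,D_m$ is no later than the first exit among $D_{m+1},\dots,D_j$.}
\end{equation}

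\subsection{Wedges}

The \emph{wedge} $W_i$ of a red vertex is the set of directions $u\in[-\pi/8,\pi/8]$ such that the ray from $p_i$ in direction $u$ stabs $D_i,\dots,D_m$ in order. The wedge $W_j$ of a blue vertex is defined likewise, with the ray from $p_j$ opposite to $u$ and the sequence $D_j,\dots,D_{m+1}$.

\begin{lemma}[$\star$]\label{lem:wedge}
Every wedge is an interval, and all wedges can be computed in $\ot(n^{3/2})$ time.
\end{lemma}

Wedges speak about rays, so we need a correction for segments. For a blue $p_j$, let $\lambda(j)$ be the largest red index $a$ with $p_j\notin D_a$, or $-\infty$ if there is none. Let $W_j^*\subseteq W_j$ be the subinterval of directions whose ray also meets $D_{\lambda(j)}$. For a red $p_i$, let $\lambda(i)$ be the smallest blue index $a$ with $p_i\notin D_a$, or $+\infty$, and define $W_i^*$ in the same way. Each value of $\lambda$ is found by binary search among the regions of Lemma~\ref{lem:entry}.

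\begin{lemma}\label{lem:adm}
Let $U_i=W_i^*$ if $\lambda(i)\le j$, and $U_i=W_i$ otherwise. Let $U_j=W_j^*$ if $\lambda(j)\ge i$, and $U_j=W_j$ otherwise. The pair $(i,j)$ is admissible if and only if its direction lies in $U_i\cap U_j$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, the ray from $p_i$ through $p_j$ stabs $D_i,\dots,D_m$ in order, and we must show that none of these disks is entered after $p_j$. Those with index greater than $\lambda(j)$ contain $p_j$. If $\lambda(j)\ge i$, then the line meets $D_{\lambda(j)}$ before $p_j$. As this disk does not contain $p_j$, it is also left before $p_j$. Hence all disks up to $D_{\lambda(j)}$ are entered before $p_j$. The blue disks are symmetric.
\end{proof}

By Lemmas~\ref{lem:entry} and~\ref{lem:adm}, any single pair can now be tested for validity in $\ot(1)$ time.

\subsection{Decomposition into Boxes}

\begin{definition}[Box]
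A \emph{box of complexity $C$} consists of a set $R$ of red vertices, a set $B$ of blue vertices, an interval $U_a\subseteq W_a$ for each of these vertices, and a set $\cD$ of at most $C$ disks. We require:
\begin{enumerate}
\item Every pair $(i,j)\in R\times B$ is admissible, and its direction is interior to both $U_i$ and $U_j$.
\item The set $\cD$ contains the disks of the vertices in $R\cup B$. For every pair, it contains a red disk that is entered last and a blue disk that is left first in~\eqref{eq:cross}.
\end{enumerate}
We write $\cost(R,B)=\sqrt{C|R||B|}+|R|+|B|$.
\end{definition}

Subsets of $R$ and $B$ form a \emph{sub-box} with the same $\cD$. Applying Lemma~\ref{lem:split} increases the total cost by a factor of $\oh(\log n)$.

\begin{proposition}\label{prop:box}
The red--blue problem restricted to a box can be solved in $\os(\cost(R,B))$ expected time.
\end{proposition}

\begin{lemma}\label{lem:redblue}
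Assuming Proposition~\ref{prop:box}, the red--blue problem can be solved in $\os(n^{3/2})$ expected time.
\end{lemma}

\begin{proof}
There are four ways to choose between starred and unstarred wedges for the two colors. We treat each in turn and call the chosen intervals $U_a$. A pair is \emph{relevant} if $p_i$ is to the left of $p_j$ and the choice agrees with Lemma~\ref{lem:adm}. Under point--line duality, the lines through $p_a$ with direction in $U_a$ form a segment. A relevant pair is admissible if and only if its two dual segments cross. By general position, they then cross in their interiors.

\emph{Mark} all vertices of the regions $D_a\cap\dots\cap D_m$ for $a\le m$ and $D_{m+1}\cap\dots\cap D_a$ for $a>m$. By Lemma~\ref{lem:nested}, there are $\oh(n)$ marked points. We build a hierarchical cutting with $r=\sqrt n$ for the dual lines of the marked points and of $p_1,\dots,p_n$. Its \emph{cells} are the open triangles, and a cell on level $\ell$ is met by $n_\ell=\oh(n/\rho^\ell)$ lines. A dual segment that meets a cell is \emph{short} there if it has an endpoint in the cell, and \emph{long} otherwise. Follow the crossing point of two dual segments down the hierarchy. One of three things happens.

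\emph{The point falls on an edge of the subdivision of a cell.} No three dual segments are concurrent. So a cell on level $\ell$ has $\oh(n_\ell)$ such crossings, which we find by sorting along the edges. These are $\oh(n^{3/2})$ pairs in total, and we test them one by one.

\emph{The point reaches a last-level cell in which one of the segments is short.} There are $\oh(n)$ endpoints, and each such cell is met by $\oh(\sqrt n)$ segments. We test these $\oh(n^{3/2})$ pairs one by one as well.

\emph{There is a first cell $\tau$ in which both segments are long.} Let $\ell$ be its level, and let $e_\tau$ be the number of endpoints in its parent. One of the two segments is short in the parent. So the pairs of this kind at $\tau$ are contained in two products of long segments, each of size at most $e_\tau\times n_\ell$. Two long segments cross in $\tau$ if and only if their intersections with $\partial\tau$ interleave. This condition and relevance are combinations of constantly many interval conditions. Thus $\oh(1)$ rounds of Lemma~\ref{lem:split} partition the relevant crossing pairs into products with property~1 of a box.

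For property~2, we use one set $\cD_\tau$ for all these products. For every long red segment, it contains the disk of its vertex and a last-entered disk for one sample ray whose line lies in $\tau$. Blue segments are treated symmetrically. It also contains the two disks through each marked point whose dual line meets $\tau$. Hence $|\cD_\tau|=\oh(n_\ell)$.

To verify property~2, let $p_i$ be red and long in $\tau$. If $p_i$ lies in all of $D_i,\dots,D_m$, then $D_i$ counts as entered last. Otherwise, rotate the sample ray continuously to the ray of the given pair. Its line stays in $\tau$, and its direction stays in $W_i$. Suppose that the final ray enters $D_a$ last, and that $D_a$ is not the sampled disk. At some moment, $D_a$ and another disk $D_{a'}$ are both entered last, at a common point $z$ of their circles. By Lemma~\ref{lem:entry}, $z$ is a vertex of $I_{\min\{a,a'\}}$. So $z$ is marked and its dual line meets $\tau$, which gives $D_a\in\cD_\tau$. The blue case is symmetric.

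The boxes of $\tau$ have total cost $\ot(n_\ell\sqrt{e_\tau}+n_\ell)$. Level $\ell$ has $\oh(\rho^{2\ell})$ cells, and $\sum_\tau e_\tau=\oh(n)$ on each level. By the Cauchy--Schwarz inequality, the cost of level $\ell$ is
\[
\ot\Bigl(\frac{n}{\rho^\ell}\sqrt{\rho^{2\ell}n}+n\rho^\ell\Bigr)=\ot(n^{3/2}).
\]
There are $\oh(\log n)$ levels.
\end{proof}

\section{The Corner Data Structure}\label{sec:box}

We now prove Proposition~\ref{prop:box}. It suffices to solve the \emph{decision version}, which reports the blue vertices that have some valid partner. Indeed, sort the red vertices by weight and apply the decision version to the lighter half. Recurse on the lighter half with the reported blue vertices, and on the heavier half with the others. The sub-boxes at any one depth are disjoint in both colors, so their total cost is at most $\cost(R,B)$.

Whenever we meet a sub-box with $|R||B|\le C$, we test all its pairs, which is affordable since $|R||B|\le\sqrt{C|R||B|}$. In any other sub-box we can afford to spend $\ot(C)$ time.

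\subsection{Two Families of Nested Regions}

Name the red vertices $r_1,r_2,\dots$ and the blue vertices $b_1,b_2,\dots$, each in order of increasing distance from the split along the polyline. We view the pairs as a grid with \emph{rows} $s$ and \emph{columns} $t$. Let $U_s$ and $U'_t$ be the intervals of $r_s$ and $b_t$. If $r_s=p_i$, let $\cA_s=\{a: i\le a\le m,\ D_a\in\cD\}$. These sets grow with $s$.

Let $U_s^\circ$ be the arc of unit vectors $\nu$ with $\nu\cdot u\le0$ for all directions $u\in U_s$. Define
\[
N_a=\bigcup_{s:\,a\in\cA_s}U_s^\circ,\qquad K_s=\bigcap_{a\in\cA_s}D_a(N_a).
\]
Each $U_s^\circ$ contains $(-1,0)$, so $N_a$ is an arc. These arcs shrink as $a$ decreases. Hence Lemma~\ref{lem:nested} constructs $K_1\supseteq K_2\supseteq\cdots$ in $\ot(C)$ time. We define $K'_1\supseteq K'_2\supseteq\cdots$ symmetrically from the blue disks and the reversed directions, and we put $Q_{st}=K_s\cap K'_t$.

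\begin{lemma}\label{lem:regions}
Every $K_s$ contains $B$, and every $K'_t$ contains $R$. The pair $(s,t)$ is valid if and only if the segment $r_sb_t$ meets $Q_{st}$. In this case, it meets the interior of $Q_{st}$.
\end{lemma}

\begin{proof}
Let $\nu\in N_a$, say $\nu\in U_{s'}^\circ$ with $a\in\cA_{s'}$. For every $b\in B$, the segment $r_{s'}b$ meets $D_a$ and then continues in a direction of $U_{s'}$. Thus $b\in H_a(\nu)$. So $D_a(N_a)$ contains $B$, as well as $D_a$.

Now let $a\in\cA_s$. By convexity, $D_a(N_a)$ contains the segment $r_sb_t$ from its entry into $D_a$ onwards. Let $z$ be a point of the segment before this entry. The segment $r_sz$ misses $D_a$, so it misses some supporting halfplane $H_a(\nu)$. Every ray from $r_s$ with a direction $u\in U_s$ meets $D_a$, and hence $\nu\cdot u<0$. Therefore $\nu\in N_a$ and $z\notin D_a(N_a)$.

Together with property~2 of a box, this shows that $K_s$ contains exactly the part of $r_sb_t$ from the last red entry onwards. Symmetrically, $K'_t$ contains exactly the part up to the first blue exit. The equivalence now follows from~\eqref{eq:cross}. By general position, the two points in~\eqref{eq:cross} are distinct and the segment passes through the interior of each of its disks. So a point strictly between them is interior to $Q_{st}$.
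\end{proof}

We call the normals of the halfplanes defining the regions $K_s$ \emph{red}, and those defining the regions $K'_t$ \emph{blue}.

\begin{lemma}\label{lem:normals}
There are unit vectors $\nu^+$ and $\nu^-$ such that all red normals lie in the open counterclockwise arc from $\nu^+$ to $\nu^-$, and all blue normals lie in the other open arc. Every $Q_{st}$ is bounded.
\end{lemma}

\begin{proof}
Write $U_s=[\alpha_s,\beta_s]$ and $U'_t=[\alpha'_t,\beta'_t]$. The red normals are the union of the arcs $[\beta_s+\frac\pi2,\alpha_s+\frac{3\pi}2]$. The blue normals are the union of the arcs $[\beta'_t-\frac\pi2,\alpha'_t+\frac\pi2]$. For all $s$ and $t$, the intervals $U_s$ and $U'_t$ have a common interior point. Therefore $\max_t\alpha'_t<\min_s\beta_s$ and $\max_s\alpha_s<\min_t\beta'_t$. Choose $\nu^+-\frac\pi2$ strictly inside the first gap and $\nu^-+\frac\pi2$ strictly inside the second. Finally, the normals belonging to the disks of $r_s$ and $b_t$ leave only gaps smaller than $\pi$, so $Q_{st}$ is bounded.
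\end{proof}

\subsection{Corners}

If $r_s\in K_s$, then $r_s$ is a valid partner of every blue vertex, and we are done. If $b_t\in K'_t$, then every red vertex is a valid partner of $b_t$, and we report and remove $b_t$. So from now on,
\begin{equation}\label{eq:outside}
r_s\notin K_s\quad\text{and}\quad b_t\notin K'_t\qquad\text{for all $s$ and $t$.}
\end{equation}

For each row $s$, the columns $t$ for which $Q_{st}$ has an interior point form a prefix, which we find by binary search. The other pairs are invalid. We apply Lemma~\ref{lem:split} to these prefixes. In each resulting sub-box, an interior point $o$ of the region of the last row and last column is interior to every $Q_{st}$. We perturb $o$ off all lines $r_sb_t$.

The side of the directed line $r_sb_t$ on which $o$ lies is an interval condition in the angular order around $o$. We apply Lemma~\ref{lem:split} once more. Up to a reflection, which exchanges $\nu^+$ and $\nu^-$, we may then assume that
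\[
\text{$o$ is interior to every $Q_{st}$ and lies to the right of every directed line $r_sb_t$.}
\]
We keep the regions computed above. From now on, $R$ and $B$ denote this sub-box, and $|R||B|>C$. The \emph{corner} $v(s,t)$ is a point of $Q_{st}$ that is extreme in direction $\nu^+$. It can be computed in $\ot(1)$ time.

\begin{lemma}\label{lem:corner}
The corner $v=v(s,t)$ is unique and has the following properties.
\begin{enumerate}
\item[(a)] With $\nu^+$ pointing upwards, $v$ is the leftmost point of $K_s$ and the rightmost point of $K'_t$ at its height. The two regions have non-parallel outer normals at $v$.
\item[(b)] The vertex $r_s$ lies strictly to the left, and $b_t$ strictly to the right, of the directed line $ov$.
\item[(c)] The pair $(s,t)$ is valid if and only if $v$ lies on or to the left of the directed line $r_sb_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The region $Q_{st}$ has an interior point and is defined by a compact family of halfplanes, none of which has normal $\nu^+$. Hence $\nu^+$ is a positive combination of the normals $\nu_1,\nu_2$ of two of these halfplanes that are tight at $v$. Here $\nu_1$ is counterclockwise and $\nu_2$ is clockwise from $\nu^+$, and they enclose an angle smaller than $\pi$. This gives uniqueness.

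If $\nu_1$ and $\nu_2$ were both red, then by Lemma~\ref{lem:normals} their cone would contain all blue normals. Then $v$ would be extreme in $K_s$ for every blue normal. As $v\in K'_t$, this gives $K_s\subseteq K'_t$, contradicting $b_t\in K_s\setminus K'_t$. Symmetrically, they are not both blue. If $\nu_1$ were blue and $\nu_2$ red, the enclosed angle would exceed $2\pi$. So $\nu_1$ is red and $\nu_2$ is blue, which proves~(a).

By~\eqref{eq:outside}, the segment $or_s$ leaves $Q_{st}$ at a point $z$ that is interior to $K'_t$. So $Q_{st}$ has a red outer normal at $z$. Likewise, $ob_t$ leaves $Q_{st}$ at a point $z'$ that is interior to $K_s$, with a blue outer normal. The ray $or_s$ turns clockwise into the ray $ob_t$ by less than $\pi$. Along the corresponding arc of $\partial Q_{st}$, the outer normal turns clockwise from red to blue, so it passes $\nu^+$. Hence $v$ lies on this arc, and by~(a) it differs from $z$ and $z'$. This proves~(b).

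Let $w$ be the point where the ray $ov$ crosses the segment $r_sb_t$. If $v$ is on or to the left of the directed line $r_sb_t$, then $w$ lies on the segment $ov\subseteq Q_{st}$, and the pair is valid. Conversely, if the pair is valid, then $K_s\cup K'_t$ covers the segment $r_sb_t$, so $w$ belongs to one of the two regions. The point $o$ is interior to both, and $v$ is on the boundary of both. Thus $v$ is not strictly between $o$ and $w$, which proves~(c).
\end{proof}

Let $\slope(x,v)$ be the slope of the line $xv$ in the orthogonal frame whose upward direction is $v-o$. This is a rational function of $v$ of constant degree. By (b) and~(c),
\begin{equation}\label{eq:slope}
(s,t)\text{ is valid}\iff\slope(r_s,v)\ge\slope(b_t,v),\qquad\text{where }v=v(s,t).
\end{equation}

\begin{lemma}\label{lem:rect}
For fixed $s$, the corner $v(s,t)$ moves monotonically along $\partial K_s$ as $t$ grows. For every red feature $e$, the pairs with $s$ in the lifetime of $e$ and $v(s,t)\in e$ form a rectangle of the grid, in which the corner does not depend on the row. These $\oh(C)$ \emph{red rectangles} partition the grid and can be computed in $\ot(C)$ time. The same holds with the colors exchanged.
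\end{lemma}

\begin{proof}
The height $\nu^+\cdot v(s,t)$ does not increase with $t$, so monotonicity follows from Lemma~\ref{lem:corner}(a). A red edge has no normal $\nu^+$, so it meets the left boundary of $K_s$ in a connected set. Hence the columns with $v(s,t)\in e$ form an interval, which we find by binary search.

Let $v(s,t)\in e$, with both $s$ and $s'$ in the lifetime of $e$. Then $Q_{st}$ and $Q_{s't}$ coincide near $v(s,t)$. So this point is locally extreme in $Q_{s't}$, and by convexity it equals $v(s',t)$. The rectangles partition the grid because the features alive at $s$ partition $\partial K_s$.
\end{proof}

\subsection{Items and Queries}

Expanding the rectangles into single rows or columns would be too expensive. We show that $\ot(C)$ pieces of rows and $\ot(C)$ pieces of columns suffice.

\paragraph{Red items.}
Build a balanced tree on the rows, and split the row range of every red rectangle into $\oh(\log n)$ canonical subsets. A canonical subset $A$ thus receives a list of disjoint column intervals, each with a red feature. In each of these columns, all rows of $A$ have the same corner $v$.

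For $s,s'\in A$, Lemma~\ref{lem:corner}(b) shows that the order of $\slope(r_s,v)$ and $\slope(r_{s'},v)$ is determined by the side of the line $r_sr_{s'}$ on which $v$ lies. Since $v$ moves along a convex curve, the order swaps at most twice. We find the swaps by intersecting the line with the curve and searching among the columns. A kinetic tournament therefore finds the row of largest slope for all columns of $A$, with $\ot(|A|)$ changes.

We cut the column intervals at these changes. Each piece yields an \emph{item}, which consists of the winning row, a column interval, and a red feature. There are $\ot(C)$ items, and every position of the grid belongs to at most one of them. By construction:
\begin{quote}
($*$) If $(s',t)$ is valid, then some position $(s,t)$ of an item is valid and has $v(s,t)=v(s',t)$.
\end{quote}

\paragraph{Blue queries.}
A \emph{query} $(t,S)$ consists of a column $t$ and a row interval $S$. We require that the corners $v(s,t)$, $s\in S$, lie on one blue feature, and that no row outside $S$ has one of these corners in column $t$. The query is \emph{positive} if $(s,t)$ is valid for some $s\in S$. By~($*$), it suffices to consider the items that \emph{cross} the query, that is, whose row is in $S$ and whose interval contains $t$. At most $|S|$ items do so.

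\begin{lemma}\label{lem:sweep}
The decision version can be solved in $\ot(C)$ time plus $\ot(C)$ adaptive queries $(t,S)$ with $\sum|S|=\ot(|R||B|)$.
\end{lemma}

\begin{proof}
As for the red rectangles, we distribute the blue rectangles among canonical subsets $A$ of columns. For each $A$, we sweep its row intervals with a kinetic tournament that maintains the surviving column $t\in A$ with the smallest $\slope(b_t,v)$.

Let $S$ extend from the current row up to the row before the next event, or to the end of the current interval if that comes first. Events and interval ends occur only where the corner changes, so $(t,S)$ is a query. If it is positive, we report $b_t$, delete $t$ from the tournament, and stay at the current row. If it is negative, then by~\eqref{eq:slope} no surviving column is valid with a row of $S$, and we advance past $S$. Hence exactly the blue vertices with a valid partner are reported.

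Every query is charged to a deletion, an event, or an interval, which gives $\ot(C)$ queries. The sets $S\times A$ of the negative queries are disjoint parts of the grid, so their lengths $|S|$ sum to at most $|R||B|$. There are $\ot(|B|)$ positive queries, each of length at most $|R|$.
\end{proof}

\subsection{Answering Queries}

\begin{lemma}\label{lem:lift}
A set of $k$ items can be preprocessed in $\os(k^{3/2})$ expected time so that, for any query crossed by all of them, one can decide in $\os(k^{1/2})$ time whether one of the crossing positions is valid.
\end{lemma}

\begin{proof}
We lift an item with row $s$ and feature $e$ to the set $\{(v,\slope(r_s,v)):v\in e\}\subseteq\R^3$, omitting the points where the slope is undefined. We lift a query in the same way, using $b_t$ and its blue feature. The lifts have dimension at most one and constant complexity. By~\eqref{eq:slope}, a crossing position is valid if and only if, over its corner, the item's lift is at least as high as the query's lift.

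Compute a partitioning polynomial $f$ of large constant degree $d$ for the lifted items. For each cell, build the structure recursively for the items whose lifts meet the cell. A query recurses into the $\oh(d)$ cells met by its lift. This finds every valid position for which the two points over the corner lie in the same cell. We show how to handle all other positions in $\ot(1)$ time.

Let $Z\subseteq\R^2$ be the set of points $v$ for which $f(v,\cdot)$ vanishes identically. It is a proper algebraic subset of the plane. So it has $\oh(1)$ \emph{special} points, and near any other point of $Z$ it is a single smooth arc. For $v\notin Z$, define the \emph{level} of $(v,h)$ as twice the number of distinct real roots of $f(v,\cdot)$ below $h$, plus one if $f(v,h)=0$.

Cut the feature of each item into $\oh(1)$ points and open arcs, such that each arc either avoids $Z$ and has a lift of constant level, or lies in $Z$ and contains no special point. By Lemma~\ref{lem:rect}, this cuts the item into $\oh(1)$ column intervals, which we find by binary search. Call such a piece \emph{pinned} if it belongs to a single point. At query time, we cut the query in the same way. Consider a crossing position $(s,t)$ with corner $v$, and the two pieces that contain it.

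\emph{The piece of the item is pinned.} By Lemma~\ref{lem:corner}(c), the position is valid if and only if $b_t$ lies in a fixed closed halfplane bounded by the line $r_sv$. We store these halfplanes in a segment tree on the columns, with the intersection of their complements at each node. One search then tests all pinned pieces that contain $t$.

\emph{The piece of the query is pinned.} The position is valid if and only if $r_s$ lies in a fixed closed halfplane bounded by the line $vb_t$. We store the points $r_s$ in a balanced tree ordered by row, with a convex hull at each node. One search tests all items whose rows lie in the piece.

\emph{Neither piece is pinned.} Then $v$ is interior to both arcs, and they cross transversally by Lemma~\ref{lem:corner}(a). If $v$ were in $Z$, both arcs would lie in $Z$, and $v$ would be special. So both arcs avoid $Z$ and have levels. If the levels differ, then the lift with the larger level is higher. If they are equal and odd, then the two points coincide, and the position is valid. If they are equal and even, then no zero of $f$ separates the two points, so they lie in one cell and the recursion covers the position. It remains to ask whether a piece of the query is crossed by a piece of an item whose level is larger, or equal and odd. For each of the $\oh(1)$ levels, this is an orthogonal segment intersection query in the grid.

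All these auxiliary structures are built in $\ot(k)$ time and queried in $\ot(1)$ time. For a constant $c$ independent of $d$, the preprocessing and query times thus satisfy
\[
T_{\mathrm{pre}}(k)\le cd^3\,T_{\mathrm{pre}}(ck/d^2)+\ot(k),\qquad
T_{\mathrm{qu}}(k)\le cd\,T_{\mathrm{qu}}(ck/d^2)+\ot(1).
\]
For $d$ large enough in terms of $\eps$, this gives the claimed bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Let $k=\lceil|R||B|/C\rceil$. Store the items in a segment tree on their column intervals. At each node, build a balanced tree on its items ordered by row, and apply Lemma~\ref{lem:lift} to every canonical subset with at most $k$ items. These subsets have total size $\ot(C)$, so the preprocessing takes $\os(C\sqrt k)$ expected time.

The at most $|S|$ items crossing a query $(t,S)$ form a union of $\ot(1+|S|/k)$ such subsets. By Lemma~\ref{lem:sweep}, all queries together take
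\[
\os\bigl(C\sqrt k+|R||B|/\sqrt k\bigr)=\os\bigl(\sqrt{C|R||B|}\bigr)
\]
time. The two applications of Lemma~\ref{lem:split} and the reduction to the decision version add only polylogarithmic factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:box} and Lemma~\ref{lem:redblue}, the recursion of Section~\ref{sec:outline} has expected running time $T(n)\le2T(\lceil n/2\rceil)+\oh(n^{3/2+\eps})=\oh(n^{3/2+\eps})$. Each vertex records the partner that attains its value $\dist$. Following these partners back from $p_n$ gives an optimal simplification.
\end{proof}

\subsection{Extension to Other L$_p$ Norms}

\begin{corollary}\label{cor:lp}
Theorem~\ref{thm:main} also holds in the L$_p$ norm, for every fixed rational $p\ge1$ and for $p=\infty$.
\end{corollary}

\begin{proof}
The proofs above and in the appendix use only that the disks are translates of one centrally symmetric, strictly convex set that is semi-algebraic of constant complexity and has a unique tangent at each boundary point. This holds for rational $p\in(1,\infty)$.

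For $p=\infty$, first increase $\delta$ by $\eta$ as in Section~\ref{sec:basic}. Then replace the unit square by $\{(x,y)\in[-1,1]^2:(1-x^2)(1-y^2)\ge\eta'\}$, where $\eta'$ is an infinitesimal much smaller than $\eta$. This set has the required properties, since $\log(1-x^2)+\log(1-y^2)$ is smooth and strictly concave. It tends to the square as $\eta'\to0$, so the valid shortcuts do not change. The case $p=1$ follows by rotating and scaling.
\end{proof}

\section{A Reduction from Negative Triangle}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. A short simplification will have to use a shortcut from some vertex $p_{a,b}$ to some vertex $q_{b',c}$. Counting shortcuts forces $b\le b'$, and the validity of this shortcut forces $b\ge b'$. For $b=b'$, validity expresses that the triangle $(a,b,c)$ is negative.

\subsection{Construction}

All of $a,b,c$ range over $\{1,\dots,N\}$, and $M\ge1$. Put
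\[
W=10M,\quad\Lambda=200WN,\quad\rho_1=10\Lambda N,\quad\rho_2=100\rho_1^2,\quad\delta=100\rho_2^2,\quad k=15(N+1)+5.
\]

\paragraph{Far vertices.}
We represent a halfplane $\{z:\nu\cdot z\ge h\}$, with $|\nu|=1$ and $|h|\le\rho_1$, by the \emph{far vertex} $(\delta+h)\nu$, and we use the same name for both. The disk of this vertex is contained in the halfplane. Conversely, let $z$ be a point of the halfplane with $|z|\le\rho_1$ and distance at least $1/12$ from its boundary. Then the distance from $z$ to the vertex is at most $\sqrt{(\delta-1/12)^2+\rho_1^2}\le\delta-1/24$.

The \emph{barriers} $X,Y,Z$ are the halfplanes with $h=-\rho_1$ and $\nu$ at the angles $70^\circ$, $190^\circ$, and $310^\circ$. Their intersection lies within distance $2\rho_1$ of the origin. Let $X',Y',Z'$ be their mirror images in the $y$-axis. In the coordinates $\xi=x+y$ and $\zeta=y-x$, define the halfplanes
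\[
F_{a,c}\colon\ \xi+\tfrac{2Wc}{\Lambda}\,\zeta\ge-Wc^2-Wa+2w_3(a,c),\qquad\qquad G_c\colon\ \zeta\ge-\Lambda c.
\]
Their vectors $\nu$ lie at an angle in $[45^\circ,45.6^\circ]$ and at $135^\circ$, respectively. All our halfplanes contain the unit disk around the origin.

The set $F_{a,c}\cap G_c$ is a cone that opens upwards. Its apex $v_{a,c}$ has
\[
\zeta=-\Lambda c,\qquad\xi=Wc^2-Wa+2w_3(a,c),
\]
and $|v_{a,c}|\le\rho_1/5$. On the line $\zeta=-\Lambda c$, the halfplane $F_{a',c'}$ requires $\xi\ge Wc^2-W(c-c')^2-Wa'+2w_3(a',c')$. Since $W\ge4M$, it follows that
\begin{equation}\label{eq:apex}
v_{a,c}\in F_{a',c'}\qquad\text{for all $a'\ge a$ and all $c'$.}
\end{equation}

\paragraph{Near vertices.}
Let $e$ be the point at distance $\rho_2$ from the origin and angle $200^\circ$, and let $e'$ be its mirror image in the $y$-axis. The \emph{near vertices} are $\pm e$, $\pm e'$, and, in $(x,y)$-coordinates,
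\[
p_{a,b}=\bigl(-\rho_2,\ Wb-Wa-2w_1(a,b)\bigr),\qquad
q_{b,c}=\bigl(\rho_2,\ Wc^2-\Lambda c-Wb-2w_2(b,c)-1\bigr).
\]
Their disks contain all points within distance $\rho_1$ of the origin. The $y$-coordinates of $p_{a,b}$ and $q_{b,c}$ have absolute value at most $\rho_1/5$. So over $|x|\le\rho_1$, the height of a segment $p_{a,b}q_{b',c}$ differs by less than $1/100$ from its height at $x=0$. That height exceeds the $y$-coordinate of $v_{a,c}$ by exactly
\begin{equation}\label{eq:gap}
\tfrac W2(b-b')-\bigl(w_1(a,b)+w_2(b',c)+w_3(a,c)\bigr)-\tfrac12.
\end{equation}

\paragraph{The polyline.}
Let $T=(X,Y,Z)^5$ and $T'=(Z',Y',X')^5$, where powers denote repetition. Define the blocks
\begin{align*}
P_a&=e,\,T,\,p_{a,1},\,T,\,p_{a,2},\,\dots,\,T,\,p_{a,N},\,F_{a,1},\dots,F_{a,N},\\
P'_c&=G_c,\,q_{1,c},\,T',\,q_{2,c},\,T',\,\dots,\,q_{N,c},\,T',\,e'.
\end{align*}
The polyline is
\[
-e,\ P_1,\dots,P_N,\ (X,Y,Z)^{2k},\ P'_N,\dots,P'_1,\ -e'.
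\]
It has $\oh(N^2)$ vertices. We call the part $(X,Y,Z)^{2k}$ the \emph{middle}.

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If there is a negative triangle $(a,b,c)$, then there is a simplification with $k$ shortcuts.
\end{lemma}

\begin{proof}
Go from $-e$ to the copy of $e$ in $P_a$. This shortcut contains the origin, which lies in the disks of all skipped vertices. Then visit the next $15b$ barrier vertices and $p_{a,b}$. Here a step from $Z$ to $X$ may skip a near vertex, which is within distance $\delta$ of the midpoint of the step. This takes $15b+2$ shortcuts. Symmetrically, $15(N+1-b)+2$ shortcuts lead from $q_{b,c}$ to $-e'$.

It remains to show that the shortcut from $p_{a,b}$ to $q_{b,c}$ is valid. The value~\eqref{eq:gap} is at least $1/2$. Let $z$ be the point of the shortcut with $\zeta=-\Lambda c+1/8$. Then $|z|\le\rho_1/2$, and $\xi=2y-\zeta$ is larger at $z$ than at $v_{a,c}$ by more than $3/4$. By~\eqref{eq:apex}, $z$ lies in every $F_{a',c'}$ with $a'\ge a$, at distance at least $1/12$ from its boundary. The same holds for every $G_{c'}$ with $c'\ge c$ and for all barriers. So $z$ lies in the disks of all skipped vertices.
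\end{proof}

\begin{lemma}\label{lem:no}
If there is a simplification with at most $k$ shortcuts, then there is a negative triangle.
\end{lemma}

\begin{proof}
Call a shortcut \emph{central} if it comes within distance $3\rho_1$ of the origin. We make three observations.

(i) \emph{A central shortcut joins $-e$ and $e$, or $e'$ and $-e'$, or some $p_{a,b}$ and some $q_{b',c}$.} Modulo $180^\circ$, these three families lie at the angles $20^\circ$, $160^\circ$, and almost exactly $0^\circ$. The far vertices lie at $10^\circ$, $50^\circ$, $70^\circ$, $110^\circ$, $130^\circ$, $135^\circ$, $170^\circ$, and in $[45^\circ,45.6^\circ]$. So any other two vertices subtend an angle of at most $176^\circ$ at the origin. Their segment stays at distance at least $\rho_2\cos88^\circ>3\rho_1$ from it.

(ii) \emph{A valid shortcut that skips six consecutive barrier vertices of one block, or of the middle, is central.} Here we disregard near vertices between them. The six vertices contain any two of the three barriers in both orders. So the three disks meet the shortcut in pairwise intersecting intervals. These intervals have a common point, which lies in all three halfplanes.

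(iii) \emph{A valid shortcut whose endpoints both lie in the part of $P_a$ from $e$ to $p_{a,N}$ skips no barrier vertex.} Each vertex of this part lies in exactly one of the halfplanes $X,Y,Z$, and the near vertices lie in $Y$. A shortcut that skips a barrier must have an endpoint in its halfplane. If it skipped a copy of $X$, then one endpoint would be another copy of $X$. It would then skip all three barriers, which is impossible with two endpoints. The same applies to $Z$. If it skipped only $Y$, then its endpoints would be $X$ and $Z$, which is also impossible. The symmetric statement holds for $P'_c$.

Now consider a simplification with at most $k$ shortcuts. The middle consists of $k$ groups of six vertices, and fewer than $k$ of its vertices are used. So some shortcut skips a whole group. By (ii) and (i), it leads from some $p_{a,b}$ to some $q_{b',c}$.

There are $15b$ barrier vertices in $P_a$ before $p_{a,b}$. By (iii), only a shortcut that starts before $P_a$ can skip any of them. By (i), such a shortcut is not central, so by (ii) it skips at most five. Hence at least $15b-4$ shortcuts precede $p_{a,b}$. Symmetrically, at least $15(N+1-b')-4$ shortcuts follow $q_{b',c}$. Thus $15(N+1)+15(b-b')-7\le k$, which gives $b\le b'$.

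The shortcut from $p_{a,b}$ to $q_{b',c}$ must enter $F_{a,c}$ no later than it leaves $G_c$. It is almost horizontal, so it never leaves $F_{a,c}$ and never re-enters $G_c$. Therefore it meets the cone $F_{a,c}\cap G_c$ and passes through or above $v_{a,c}$. So the value~\eqref{eq:gap} is at least $-1/100$. For $b<b'$, this value is at most $-5M+3M-1/2$. Hence $b=b'$, and the triangle $(a,b,c)$ is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemmas~\ref{lem:yes} and~\ref{lem:no} give the equivalence. Their proofs have enough slack to allow every vertex to move by $1/1000$. We therefore round all coordinates to multiples of $10^{-4}$ and scale the instance by $10^4$. The resulting integers are polynomial in $NM$, and each is computed in time polylogarithmic in $NM$.
\end{proof}

\section{Conclusions and Future Work}

Optimal simplification under the local \fre distance in the plane does not require quadratic time. In the Euclidean norm, its exponent lies between $\theta/2$ and $3/2$, where $\theta$ is the exponent of Negative Triangle. Closing the remaining gap would require either carrying the recent subcubic algorithms for that problem over to our geometric setting, or a reduction from a harder problem.

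Our reduction uses halfplanes of many directions and does not apply to L$_1$ or L$_\infty$, where a smaller exponent may well be possible. It would also be interesting to achieve our running time deterministically or in near-linear space. Finally, our algorithm relies on polynomial partitioning and is unlikely to be fast in practice. A simpler subquadratic algorithm would be valuable even with a larger exponent.

\appendix

\section{Omitted Proof from Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:nested}]
We construct the regions one after the other and stop if they become empty. In step $k\ge2$, let $a=a_k$. We split $N_k$ into at most three arcs $N$ of angle less than $\pi$, and clip the current region $K$ by each $D_a(N)$ in turn. The normal of a straight edge of $K$ is an endpoint of an earlier arc $N_j\supseteq N_k$, or of a part of $N_k$ that has already been used. Hence it is not interior to $N$.

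Let $h_K$ and $h_a$ be the support functions of $K$ and $D_a$, and consider $g=h_K-h_a$ on the cone spanned by $N$. It is finite there, since $N\subseteq N_1$. In the interior of the cone, both sets have unique extreme points, so $g$ is differentiable. Where the extreme point of $K$ is a vertex, $g$ is a linear function minus $h_a$. Where it lies on a curved edge, $g$ is linear, since all disks are translates of each other. Therefore $g$ is concave.

The halfplane $H_a(\nu)$ cuts $K$ if and only if $g(\nu)>0$. By concavity, these normals form an interval. For each of them, $\partial K\setminus H_a(\nu)$ is connected and contains the extreme point in direction $\nu$, which varies continuously. Thus $\partial K\setminus D_a(N)$ is connected. It is replaced by a connected part of $\partial D_a(N)$, which has at most three edges.

We store $\partial K$ in a balanced tree ordered by normals, and find the maximum of $g$ on $N$ by binary search. If the maximum is positive, we walk from the corresponding extreme point in both directions and delete the part that is cut off. A feature dies when the region changes arbitrarily close to one of its points, and whatever remains of it becomes a new feature. Each clipping creates $\oh(1)$ features, and each feature is deleted once. Path copying preserves all versions of the tree within $\ot(C)$ total time.
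\end{proof}

\section{Omitted Proof from Section 3}

\begin{proof}[Proof of Lemma~\ref{lem:wedge}]
By symmetry, it suffices to consider red vertices.

\emph{Wedges are intervals.} Let $p$ be a point and $E_1,\dots,E_g$ any sequence of disks. Initial disks that contain $p$ impose no condition on a ray from $p$, so assume $p\notin E_1$. The ray along a vector $u$ stabs the sequence in order if and only if there are $\mu_1\ge\dots\ge\mu_g>0$ with $u\in\mu_j(E_j-p)$ for all $j$. These vectors $u$ form a convex cone, because $\mu(E_j-p)+\mu'(E_j-p)=(\mu+\mu')(E_j-p)$. So the corresponding directions in $[-\pi/8,\pi/8]$ form an interval.

\emph{Preprocessing.} Cut the red disks into $\oh(\sqrt n)$ blocks of at most $\sqrt n$ consecutive disks. Fix a direction $u$ and indices $a\le b$ of one block. The offsets of the lines with direction $u$ that stab $D_a,D_b$ in order form an interval, since they are a linear image of the convex set $\{(z,z')\in D_a\times D_b:z'-z\in\R_{\ge0}\,u\}$. The ends of this interval are semi-algebraic functions of $u$ of constant complexity, with the lower end set to $+\infty$ if the interval is empty.

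A block has $\oh(n)$ pairs $(a,b)$. We compute the upper envelope of their lower ends and the lower envelope of their upper ends in $\ot(n)$ time~\cite{SA}. A binary search then decides whether a given line stabs the block in order, and returns a violated pair if it does not. We also apply Lemma~\ref{lem:nested} to the intersections of the prefixes and of the suffixes of each block. All this takes $\ot(n^{3/2})$ time.

\emph{Testing a direction.} To decide whether $u\in W_i$, split $D_i,\dots,D_m$ into $\oh(\sqrt n)$ pieces, each a block or a single disk. Test the line through $p_i$ with direction $u$ against every piece. For each piece that passes, compute its last entry and first exit by Lemma~\ref{lem:entry}. We have $u\in W_i$ if and only if all pieces pass and no first exit comes before $p_i$ or before the last entry of an earlier piece.

If the test fails, it yields one or two disks that the ray does not stab in order. The directions that do stab these disks in order form an interval, which is computable in constant time, contains $W_i$, and excludes $u$. So we learn on which side of $u$ the wedge must lie.

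\emph{Searching.} The test takes $\ot(\sqrt n)$ work in $\ot(1)$ parallel rounds, and it branches only on semi-algebraic conditions on $u$ of constant complexity. Parametric search~\cite{Meg} therefore finds both ends of $W_i$, or detects that it is empty, in $\ot(\sqrt n)$ time. Summing over all $i$ gives $\ot(n^{3/2})$.
\end{proof}

\end{document}
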